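# The critical window and the running time of bootstrap percolation on preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdullah and Fountoulakis identified $n^{-\gamma}$, where $\gamma=m/(2m+\delta)$, as the critical seed density for $r$-neighbour bootstrap percolation on $\mathrm{PA}_n(m,\delta)$. We determine the limiting outbreak probability throughout the critical window, for all $2\le r\le m$ and $\delta>-m$, and show that either $o(n)$ or $n-o(n)$ vertices are infected. This removes their logarithmic gap for $r=2$ and settles the case $r=m$, where an outbreak leaves $n^{\gamma+o(1)}$ vertices uninfected. For $r<m$ we also find the order of the time to complete infection, which has a phase transition at $\gamma=r/(r+1)$.

## 1. Introduction

Fix $m\ge2$ and $\delta>-m$. Points $x=1,2,\dots$ arrive in turn. Point $x$ sends one edge, whose head is $y\le x$ with probability proportional to
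$$1+\delta/m+\#\{\text{earlier edges with head }y\}.$$
Merge the points $m(v-1)+1,\dots,mv$ into a vertex $v$. This gives a multigraph $G_\infty$ on $\mathbb N$, whose restriction $G_n$ to $[n]$ is $\mathrm{PA}_n(m,\delta)$.

Fix $2\le r\le m$. The set $A$ of initially infected vertices, or *seeds*, contains each vertex of $G_n$ independently with probability $p=p(n)>0$. In each round, every vertex joined to infected vertices by at least $r$ edges becomes infected. As in [1], edges count with multiplicity and regardless of direction. Let $I_n$ be the final infected set, $N_n=|I_n\setminus A|$, and $T_n$ the number of rounds. Put
$$\gamma=\frac m{2m+\delta},\qquad \beta=1-\gamma,\qquad \theta=\min(\gamma,\beta),\qquad \gamma_r=\frac r{r+1}.$$
Note that $r\theta>\gamma$ exactly when $\gamma<\gamma_r$. We write whp for "with probability tending to 1".

### Previous results

The best results I know for this model are those of Abdullah and Fountoulakis [1].

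* If $r<m$ and $pn^\gamma\to\infty$, then $I_n=[n]$ whp.
* If $pn^\gamma\to0$, then $|I_n|/|A|\to1$ in probability, provided $r\ge3$ or $\delta<0$. For $r=2$ and $\delta\ge0$, which includes the Barabási–Albert model, they need the smaller density $n^{-\gamma}/\log n$.
* If $pn^\gamma$ is constant and $3\le r<m$, then complete infection and negligible growth each have probability bounded away from zero. The latter also holds for $r=m\geq 3$.

For a closely related model, Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck [2] proved complete infection in $O(\log n)$ rounds when $p\gg n^{-\gamma}\log n$.

The paper [1] ends with three questions: the threshold for $r=2$, the critical window for $r=2$, and the number of rounds to complete infection. It also leaves open the supercritical phase for $r=m$. We resolve all four, the number of rounds up to constant factors.

### New results

The limits $w_v=\lim_n n^{-\gamma}\deg_{G_n}(v)$ exist almost surely. In the *limit model* with parameter $\lambda\in[0,\infty)$, given $G_\infty$, each vertex $v$ independently receives a Poisson$(\lambda w_v)$ number of *marks*. There are no seeds, but each mark counts as an edge to an infected vertex. Let $I$ be the set of vertices eventually infected, and define
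$$\Phi(\lambda)=\mathbb P(I=\mathbb N),\qquad \Phi(\infty)=1.$$

**Theorem 1.** Let $2\le r\le m$, $\delta>-m$ and $pn^\gamma\to\lambda\in[0,\infty]$. Let $\varepsilon>0$ be sufficiently small.

(a) $\Phi$ is a continuous, strictly increasing bijection from $[0,\infty]$ to $[0,1]$.

(b) $\mathbb P(|I_n|\ge n-n^{\gamma+\varepsilon})\to\Phi(\lambda)$. If $r<m$, then also $\mathbb P(I_n=[n])\to\Phi(\lambda)$.

(c) If $\lambda<\infty$, then $\mathbb P(N_n\le n^{(1-r\theta)_++\varepsilon})\to1-\Phi(\lambda)$. If in addition $\lambda=0$, or $r<m$, or $\gamma<\gamma_r$, then $\mathbb P(N_n\le\varepsilon np)\to1-\Phi(\lambda)$.

(d) If $\lambda<\infty$, $r<m$ and $\gamma\ge\gamma_r$, then
$$\lim_n\mathbb P(N_n=0)=1-\Phi(\lambda)=\mathbb E\prod_{v\ge1}\Big(e^{-\lambda w_v}\sum_{k<r}\frac{(\lambda w_v)^k}{k!}\Big).$$

The existence of the limit and the exclusion of intermediate outcomes are new for every $r$.

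In the next two theorems, assume that $pn^\gamma\to\lambda\in(0,\infty]$ and that $p\le n^{-c_0}$ for some $c_0>0$.

**Theorem 2.** Let $r=m$. Then $I_n\ne[n]$ whp. For every $\varepsilon>0$, conditionally on $|I_n|\ge n/2$, whp
$$n^{-\varepsilon}/p\le n-|I_n|\le n^{\varepsilon}/p.$$

**Theorem 3.** Let $r<m$. Conditionally on $I_n=[n]$, both $T_n/a_n$ and $a_n/T_n$ are tight, where
$$a_n=\begin{cases}\log n,&\gamma<\gamma_r,\\ \log n/\log\log n,&\gamma=\gamma_r,\\ \log\log n,&\gamma>\gamma_r.\end{cases}$$

The diameter is $O(\log\log n)$ for all $\gamma>1/2$ [5]. So for $1/2<\gamma<\gamma_r$ the infection is exponentially slower than distances would allow.

We use the Pólya representation [3, 4], the vertex-by-vertex exploration familiar from [6], and connector vertices as in [5]. In place of the witness structures of [1], we use vertex deletion ("cavity") estimates and a potential function.

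## 2. The Pólya representation

**Lemma 4.** There is a random environment, consisting of numbers $w_v>0$ with $S_v=w_1+\dots+w_v$ and numbers $S_{v-1}<S_{v,1}<\dots<S_{v,m}=S_v$, such that the following hold. Given the environment, the edges are independent. The $j$th edge of $v$ has head $u<v$ with probability $w_u/S_{v,j}$, and otherwise is a loop. Almost surely, with $\chi_v=1+v^\gamma w_v$,
$$S_v\sim(m/\gamma)v^\beta,\qquad \sum_{v\le N}\chi_v^k=O(N)\ \text{ for each }k,\qquad n^{-\gamma}\deg_{G_n}(v)\to w_v.\tag{1}$$

*Proof.* Put $a=1+\delta/m$. Find the head of the edge of point $x$ by asking, for $y=x,x-1,\dots$, whether it is $y$ or smaller. For each $y\ge2$ the successive answers form a Pólya urn with initial weights $a$ and $(a+1)(y-1)$, and these urns are independent. So by de Finetti's theorem there are independent $\psi_y\sim\mathrm{Beta}(a,(a+1)(y-1))$ given which the edges are independent. The head of $x$ is then at most $y$ with probability $P_y/P_x$, where $P_x=\prod_{y=2}^x(1-\psi_y)^{-1}$.

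The variable $-\log(1-\psi_y)$ has mean $\beta/y+O(y^{-2})$ and variance $O(y^{-2})$. Hence $P_x/x^\beta$ has a positive finite limit almost surely. Take $S_{v,j}$ proportional to $P_{m(v-1)+j}$, normalised as in (1).

Then $v^\gamma w_v=O(v\sum_y\psi_y)$, where $y$ runs over the points of $v$. The variables $v\sum_y\psi_y$ are independent and have bounded moments of every order. The last two statements in (1) now follow from the strong law of large numbers. ∎

**From now on we fix a typical environment.** Probabilities are conditional on it, and the constants $c,C>0$ may depend on it. We prove the theorems with $\Phi$ replaced by the conditional probability $\varphi$; they then follow by dominated convergence. Write $w(B)=\sum_{v\in B}w_v$.

By (1), $w_v\le v^{-\gamma+o(1)}$, so $\sum_{v\ge2}(w_v/S_{v-1})^2<\infty$. Hence, for fixed $b>0$,
$$\sum_{j<v\le k}\frac{w_v}{S_{v-1}}=\beta\log\frac kj+O(1),\qquad \prod_{j<v\le k}\Big(1+\frac{bw_v}{S_{v-1}}\Big)\asymp\Big(\frac kj\Big)^{b\beta}.\tag{2}$$
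For the same reason,
$$\mathbb P(\text{some }v>L\text{ has at least two loops})\to0\quad\text{as }L\to\infty.\tag{3}$$

**Lemma 5.** Let $pn^\gamma\to\lambda<\infty$ and fix $K\ge0$.

(a) Whp $[K]$ contains no seed. The numbers of edges from $A\setminus[K]$ to the vertices $u\le K$ are independent of $G_K$, and converge jointly to independent Poisson$(\lambda w_u)$ variables.

(b) If $\gamma>1/2$, the expected number of non-seeds $v>K$ joined to $A$ by at least two edges is at most $C\lambda^2(K+1)^{-c}+o(1)$.

*Proof.* (a) Different vertices $v>K$ contribute independently, each with probability at most $p$. The expected number contributing two or more edges is $O(p\sum_{v\le n}v^{-2\beta})=o(1)$. The expected count at $u$ tends to $\lambda w_u$. Poisson approximation finishes the proof.

(b) For $a\ne v$ let $q_{av}=mw_{\min(a,v)}/S_{\max(a,v)-1}$. The probability for $v$ is at most $(p\sum_aq_{av})^2+p\sum_aq_{av}^2$. Here $p\sum_aq_{av}\le Cpn^\gamma\chi_vv^{-\gamma}$. Also $\sum_a w_a^2<\infty$, so $p\sum_{a,v}q_{av}^2=O(p\sum_{v\le n}v^{-2\beta})=o(1)$. ∎

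Call the case $r<m$, $\gamma\ge\gamma_r$ *explosive*. **Sections 3 and 4 treat the non-explosive case.** For small $\eta>0$ put
$$f=\theta-\eta,\qquad g=\gamma-\eta,\qquad s=(\gamma-\theta)\mathbf 1_{\{r=m\}},\qquad \kappa=\beta+s+rf.$$
If $\eta$ is small enough, then
$$\kappa>1,\qquad 0<f\le f+s\le g,\qquad \beta+s<1,\qquad w_v\le Cv^{-g}.$$

The *hits* on $v$ from a set $B\not\ni v$ are the marks at $v$ and the edges between $v$ and $B$. The *back hits* are the marks and the edges from $B\cap(v,\infty)$. The *mass* of $v$ relative to $B$ is $v^{-\beta}$ if $v$ has a back hit, and $v^{-\beta-s}$ otherwise.

## 3. An incomplete infection has finite mass

Consider the limit model with $0<\lambda<\infty$. Let $I^v\subseteq I$ be the final infected set when $v$ is deleted. It is independent of the marks and out-edges of $v$. We have $v\in I$ exactly when $v$ has at least $r$ hits from $I^v$, and otherwise $I=I^v$. Let $\mu_v^*$ be the mass of $v$ relative to $I^v$.

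**Proposition 6.** Almost surely, either $I=\mathbb N$ or $\sum_{v\in I}\mu_v^*<\infty$.

*Proof.* Fix a vertex $u$. It suffices to prove finiteness on $\{u\notin I\}$. Write $x_B(v)=w(B\cap[v])/S_v$.

**Step 1: $x_I(v)\to0$ on $\{u\notin I\}$.** Let $R$ be the set of $v>u$ such that:

* $u\notin I^v$ and $v$ has a mark;
* the first $r-1$ edges of $v$ go to $I^v$, and its last edge goes to $u$.

Then $R\subseteq I$. Moreover $|R|\le r$. Indeed, given $r+1$ members of $R$, let $v$ be one infected last. The other $r$ lie in $I^v$ and send edges to $u$, so $u\in I^v$, a contradiction. On the other hand,
$$\mathbb P(v\in R\mid I^v)\ge c\,\mathbf 1_{\{u\notin I^v\}}\,y_v,\qquad\text{where } y_v=\frac{w_v}{S_v}\,x_{I^v}(v-1)^{r-1}.$$
So $\sum_vy_v<\infty$ almost surely on $\{u\notin I\}$.

Let $J=J_K$ be the final infected set of the process restricted to $[K]$. Then $J_K\uparrow I$ as $K\to\infty$, and $x_J(v)\to0$ as $v\to\infty$. If $v\in J$, then $x_J(v)\ge x_J(v-1)$. If $v\notin J$, then $x_J(v)=(1-w_v/S_v)x_J(v-1)$ and $J\subseteq I^v$. Therefore
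$$x_J(k)^{r-1}\le\sum_{v>k,\ v\notin J}\big(x_J(v-1)^{r-1}-x_J(v)^{r-1}\big)\le(r-1)\sum_{v>k}y_v .$$
Let $K\to\infty$ and then $k\to\infty$.

**Step 2: back hits.** Let $B_v$ be the number of back hits on $v$ from $I^v$. We claim that
$$\mathbb P(B_v\ge k,\ u\notin I^v)\le Cw_v^k\qquad(v>u,\ 1\le k\le r).\tag{4}$$
An *item* is a mark on $\{u,v\}$ or an edge from $(v,\infty)$ to $\{u,v\}$. Condition on everything except how the items are divided between $u$ and $v$. Each item goes to $v$ independently with probability $w_v/(w_u+w_v)$.

The conditioning determines the set $I^{u,v}$ infected when both vertices are deleted. Call an item *live* if it is a mark or comes from $I^{u,v}$, and list the live items. If $u\notin I^v$, then $I^v=I^{u,v}$ and fewer than $r$ live items go to $u$. If also $B_v\ge k$, then at least $k$ of the first $k+r-1$ live items go to $v$. This proves (4).

**Step 3: $x_I(v)=O(v^{-f})$ on $\{u\notin I\}$.** Let $\xi=\eta/(4m^2)$. For $L\geq u$ consider the family
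$$\mathcal D=\{B:\ u\notin B,\ x_B(v)\le\xi\text{ for all }v\ge L\},$$
which is closed under taking subsets. Put
$$z_v=\mathbb E[w(I\cap[v]);\,I\in\mathcal D],\qquad \pi_v=\mathbb P(v\in I,\ I^v\in\mathcal D).$$
An infected vertex $v$ has a back hit from $I^v$ or two out-edges into $I^v$. So for $v>L$,
$$\pi_v\le Cw_v+m^2\xi\,\mathbb E[x_{I^v}(v-1);\,I^v\in\mathcal D]\le Cw_v+m^2\xi\Big(\frac{z_{v-1}}{S_{v-1}}+\pi_v\Big).$$
The last step uses $I^v=I$ when $v\notin I$. Since $z_v\le z_{v-1}+w_v\pi_v$, we get
$$z_v\le\Big(1+\frac{\eta w_v}{2S_{v-1}}\Big)z_{v-1}+Cw_v^2.$$
By (2), $z_v\le Cv^{\eta/2}\sum_{i\le v}w_i^2\le v^{\beta-\theta+\eta/2+o(1)}$. Markov's inequality and Borel–Cantelli along powers of 2 give $x_I(v)=O(v^{-f})$ almost surely on $\{I\in\mathcal D\}$. By Step 1, these events exhaust $\{u\notin I\}$ as $L\to\infty$.

**Step 4.** Let $\mathcal D'=\{B: u\notin B,\ x_B(v)\le Hv^{-f}\text{ for all }v\}$. If $I\in\mathcal D'$, then $I^v\in\mathcal D'$. The out-edges of $v$ are independent of $(I^v,B_v)$, so (4) gives, for $v>u$,
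$$\mathbb E[\mu_v^*;\ v\in I,\ I\in\mathcal D']\le Cv^{-\beta-s-rf}+Cv^{-\beta}\sum_{k=1}^rv^{-kg-(r-k)f}\le Cv^{-\kappa}.$$
This is summable. Let $H\to\infty$ and use Step 3. ∎

## 4. Infections of finite mass are stable

A *model of intensity $\ell$* is either the finite model with $pn^\gamma=\ell$, or the limit model with Poisson means at most $\ell w_v$. Throughout this section $\ell\le\lambda_0$ for a fixed $\lambda_0$.

Call the seeds *regular* if $w(A\cap[v])\le S_v/4$ for all $v$. By Markov's inequality at powers of 2, this fails with probability $O(p\log n)=o(1)$. In the limit model $A=\emptyset$.

Explore the infection as follows. Initially the seeds are *explored*, and we reveal all marks and all edges incident with seeds. An unexplored vertex is *active* if it has at least $r$ hits from the explored set. At each step, explore the smallest active vertex and reveal all edges incident with it. If no vertex is active, nothing changes. Every infected vertex is eventually explored.

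For a non-seed $v$, let $h_v$ and $\mu_v$ be its number of hits and its mass relative to the explored set. Both are frozen when $v$ is explored. Let $M_t$ be the total mass of the non-seeds explored in the first $t$ steps. Let $t_K\le K$ be the first time at which $[K]$ has no active vertex.

**Proposition 7.** Fix $H\ge0$. Uniformly over models of intensity at most $\lambda_0$:

(a) $\mathbb P(\text{regular},\ M_{t_K}\le H,\ M_\infty>H+1)\to0$ as $K\to\infty$.

(b) In the finite model, $\mathbb E[N_n;\ \text{regular},\ M_\infty\le H+1]\le C\sum_{v\le n}v^{-rf}$.

(c) If $\gamma\le1/2$ and $pn^\gamma\to0$, then $N_n/(np)\to0$ in probability.

*Proof.* Define the potentials
$$Y_v=\mu_v\,v^{-f(r-h_v)_+},\qquad Y_v^+=Y_v\mathbf 1_{\{h_v\ge1\}},$$
and set both to zero for seeds. They are nondecreasing in time. A non-seed without hits has $Y_v=v^{-\kappa}$, and an active or explored one has $Y_v=\mu_v$. A back hit multiplies $Y_v$ by at most $v^{s+f}\le v^g$. Any other hit multiplies it by at most $v^f$.

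**The initial potential.** Let $b$ be the initial number of back hits on $v$, and put $Z=(2v^g)^b(2v^f)^{h_v-b}$. We claim that $\mathbb EZ\le e^{C\ell}$. In the limit model this follows from the Poisson generating function. In the finite model the two factors are independent, and
$$\mathbb E(2v^g)^b\le\prod_{v<a\le n}\big(1+p[(1+Ca^{-\beta})^m-1]\big)\le e^{C\ell},$$
$$\mathbb E(2v^f)^{h_v-b}\le\prod_{a<v}\big(1+p[e^{2mv^fw_a/S_{v-1}}-1]\big)\le e^{Cpv^f}\le e^{C\ell}.$$
The inner exponents in the second line are bounded because $f\le\beta$. Since $Z\mathbf 1_{\{h_v\ge1\}}\le2(Z-1)$,
$$\mathbb EY_v^+(0)\le C\ell v^{-\kappa}.\tag{5}$$

**One step.** Let $\tau$ be the first time that $M_t>H+1$, and put $\tau=0$ if the seeds are not regular. Then $M_\tau\le H+2$.

Suppose $t<\tau$, the explored set is $E$, and $a$ is explored next. Given the history $\mathcal F_t$, the unrevealed edges are independent, each conditioned to have its head outside $E$. For $i<v$ we have
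$$w_i/S_{v-1}\le Ci^{-g}v^{-\beta}\le Ci^{-\beta-s}v^{-f}.$$
Hence $w(E\cap[v-1])/S_{v-1}\le1/4+C(H+1)v^{-f}$, which is at most $1/2$ for large $v$. Each edge of the finitely many other vertices has a positive probability of being a loop. So the conditioning increases edge probabilities by at most a constant factor.

It follows that each of the at most $m$ edges that could join $a$ to an unexplored vertex $v$ does so with conditional probability at most
$$C\mu_av^{-f}\quad(v>a),\qquad\qquad C\mu_av^{-g}\quad(v<a).\tag{6}$$
The second bound is clear if $\mu_a=a^{-\beta}$. Otherwise $r=m$ and $a$ has no back hit, so all its out-edges go to $E$ and the probability is zero. By (6), for some constant $C_1$,
$$\mathbb E\big[Y_v(t+1);\ v\text{ is hit in this step}\mid\mathcal F_t\big]\le\big((1+C\mu_a)^m-1\big)Y_v(t)\le C_1\mu_aY_v(t).\tag{7}$$
Since $Y_v\le Y_v^++v^{-\kappa}$, the process $e^{-C_1M_t}Y_v^+(t)-C_1v^{-\kappa}M_t$ is a supermartingale up to time $\tau$. With (5), every stopping time $\sigma\le\tau$ therefore satisfies
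$$\mathbb EY_v^+(\sigma)\le Cv^{-\kappa}(\ell+\mathbb EM_\sigma).\tag{8}$$
In particular $\mathbb EY_v(\tau)\le Cv^{-\kappa}$. An explored non-seed has $Y_v^+\ge v^{-\beta-s}$, so (b) follows.

**Negative drift.** Let $\mathcal G=\{\text{regular},\ M_{t_K}\le H\}$. Let $e_K$ be the expectation, over $\mathcal G$, of the total active mass at time $t_K$. Then
$$e_K\le\sum_{v>K}\mathbb EY_v(\tau)\le CK^{1-\kappa}\quad(K\ge1),\qquad e_0\le C\ell,$$
the last bound by (5).

Fix $L$. On $\mathcal G$, let $\sigma$ be the first $t\ge t_K$ at which one of the following holds:

1. $M_t>H+1$;
2. $\sum_{v>L}Y_v(t)>1/(2C_1)$;
3. some vertex of $[L]$ is active.

Let $Q_t$ be the total mass of the active vertices above $L$. By (7), $Q_t+M_t/2$ is a supermartingale between $t_K$ and $\sigma$. Thus $\mathbb E[M_\sigma-M_{t_K};\mathcal G]\le2e_K$.

So we stop for the first reason with probability at most $2e_K$. By Markov's inequality we stop for the second with probability at most $CL^{1-\kappa}$. For the third, vertices of $[L]$ have mass at least $1/L$, so one is active at $t_K$ with probability at most $Le_K$. By (6), one is hit between $t_K$ and $\sigma$ with probability at most $CLe_K$. Altogether
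$$\mathbb P(\mathcal G,\ \sigma<\infty)\le C(L^{1-\kappa}+Le_K),\tag{9}$$
with $C$ independent of $K$ and $L$. Letting $K\to\infty$ and then $L\to\infty$ proves (a).

For (c), take $H=K=0$, and put $\sigma=0$ off $\mathcal G$. Then $\mathbb EM_\sigma\le C\ell$. Here $s=0$, so $\beta+rf>1$, and (8) gives
$$\mathbb E[N_n;\ \sigma=\infty]\le C\ell\sum_{v\le n}v^{-rf}=o(\ell n^\beta)=o(np).$$
By (9), $\limsup_n\mathbb P(\sigma<\infty)\le CL^{1-\kappa}$, and $L$ is arbitrary. ∎

## 5. Spreading from the oldest vertices

Fix a small $\varepsilon>0$. In the limit model, and in the finite model with $r<m$, an *outbreak* means that every vertex is infected. In the finite model with $r=m$, it means that at most $n^{3\varepsilon}/p$ vertices stay uninfected. Let $\mathcal O_L$ be the event that adding $[L]$ to the seeds produces an outbreak.

**Proposition 8.** For each $\lambda_1>0$ there are numbers $\epsilon_L\to0$ such that $\mathbb P(\mathcal O_L^c)\le\epsilon_L$ in the limit model with $\lambda\ge\lambda_1$, and $\mathbb P(\mathcal O_L^c)\le\epsilon_L+o(1)$ in the finite model with $pn^\gamma\ge\lambda_1$.

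For $r<m$ this is the argument of [1]: if $[j-1]$ is infected and $j$ has at most one loop, then $j$ is infected in the next round, so (3) suffices.

**For the rest of this section let $r=m$.** A vertex with a loop can now be infected only with help from a younger vertex.

Define sets $\mathcal T_j\subseteq D_j\subseteq[j,\infty)$ recursively. Both contain $j$. For $v>j$:

* $v\in D_j$ if $v$ has a loop or an out-edge into $D_j\cap[v-1]$;
* $v\in\mathcal T_j$ if one edge of $v$ goes to $\mathcal T_j\cap[v-1]$ and the other $m-1$ go to $[v-1]\setminus D_j$.

Both sets depend only on the out-edges of vertices above $j$. Put
$$\Gamma(j,k)=j^{-\gamma}(k/j)^{m\beta},\qquad \alpha=\gamma+m\beta>1.$$
The numbers $d_v=\mathbb Ew(D_j\cap[v])$ satisfy $d_v\le d_{v-1}+mw_v(d_{v-1}+w_v)/S_{v-1}$. So by (2), for $j\le k$ and $j\le n$,
$$d_k\le j^{o(1)}\Gamma(j,k),\qquad \mathbb E|D_j\cap[n]|\le n^{o(1)}(n/j)^\alpha.\tag{10}$$

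The ratio $\Gamma(j,k)/k^{\beta/2}$ increases with $k$. Let $k_j$ be the largest $k$ for which it is at most 1. Then $j\le k_j\le j^C$ and $\Gamma(j,k_j)\ge cj^{\beta/2}$.

Call $j\ge2$ *light* if $w_j<j^{-\gamma}/\log^2j$. The sum of $w_j/S_{j-1}$ over light $j$ is finite.

**Lemma 9.** There is $c>0$ such that, for all large non-light $j$ and all $j\le k\le k_j$,
$$\mathbb P\big(w(\mathcal T_j\cap[k])<j^{-\varepsilon}\Gamma(j,k)\big)\le j^{-c}.$$

*Proof.* Let $\xi>0$ be small in terms of $\varepsilon$. Put $j'=\lceil j^{1+\xi}\rceil$ and $m'=m(1-\xi)^m$. If $k\le j'$, the weight $w_j$ alone suffices, so assume $k>j'$.

Let $v^*$ be the first $v$ with $w(D_j\cap[v])>\xi S_v$. By (10) and Markov's inequality on dyadic scales, $\mathbb P(v^*\le k)\le j^{-\beta/2+o(1)}$. For $j<v\le v^*$, the probability that $v\in\mathcal T_j$, given the past, is at least $m'w(\mathcal T_j\cap[v-1])/S_{v-1}$.

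By thinning, we can therefore construct $X_v\le w(\mathcal T_j\cap[v])$ as follows. Start from $X_{j'}=w_j$. For $j'<v\le v^*$, the increment $X_v-X_{v-1}$ equals $w_v$ with conditional probability exactly $m'X_{v-1}/S_{v-1}$, and is otherwise zero.

Put $\Pi_v=\prod_{j'<i\le v}(1+m'w_i/S_{i-1})$. Then $X_v/\Pi_v$, stopped at $\max(v^*,j')$, is a martingale of mean $w_j$. The conditional variance of its increment is at most
$$w_v\,\frac{X_{v-1}}{\Pi_{v-1}}\Big(\frac1{\Pi_{v-1}}-\frac1{\Pi_v}\Big).$$
So its variance is at most $w_j\sup_{v>j'}w_v\le w_j^2j^{-\gamma\xi+o(1)}$. By Chebyshev's inequality and (2), with probability at least $1-j^{-c}$,
$$X_k\ge w_j\Pi_k/2\ge cw_j(k/j')^{m'\beta}\ge j^{-\varepsilon}\Gamma(j,k).$$
The last inequality holds for small $\xi$ because $k\le j^C$. ∎

*Proof of Proposition 8 for $r=m$.* Say that $j$ is *rescued* if some vertex of $\mathcal T_j$ has a mark or receives an edge from a younger seed.

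Suppose that $[j-1]$ is infected, $j$ has one loop, and $j$ is rescued. By induction, every vertex outside $D_j$ is infected. Each vertex of $\mathcal T_j$ then needs only one more hit. The rescue supplies it to one vertex, and the infection travels along the tree $\mathcal T_j$ down to $j$.

Let $j$ be large and not light. In the limit model, Lemma 9 with $k=k_j$ shows that $j$ fails to be rescued with probability at most $j^{-c}+\exp(-\lambda_1j^{\beta/4})$.

In the finite model, define $j_*$ by $(n/j_*)^\alpha=n^{2\varepsilon}/p$. For $j\le j_*$ take $k=\min(k_j,\lfloor n/2\rfloor)$. Given $G_{\lfloor n/2\rfloor}$, the probability that no seed in $(n/2,n]$ rescues $j$ is at most $\exp(-cpn^\gamma w(\mathcal T_j\cap[k]))$. For either value of $k$ we have $pn^\gamma j^{-\varepsilon}\Gamma(j,k)\ge cj^\varepsilon$. So again the failure probability is $O(j^{-c})$.

Rescue is independent of the out-edges of $j$, and $j$ has a loop with probability at most $mw_j/S_{j-1}\le j^{-1+o(1)}$. Sum over $j>L$, adding the probabilities of two loops and of a loop at a light vertex. The total is some $\epsilon_L\to0$.

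Outside these events, induction on $j$ infects all of $\mathbb N$ in the limit model, and all $j\le j_*$ in the finite model. In the latter case the uninfected vertices lie in $D_{\lfloor j_*\rfloor+1}\cap[n]$. By (10), this set has at most $n^{3\varepsilon}/p$ elements whp. ∎

**Lemma 10.** Under the hypotheses of Theorem 2, if $4\varepsilon<c_0$, then whp $n-|I_n|\ge n^{-4\varepsilon}/p$.

*Proof.* Consider the vertices $j$ with $n^{-2\varepsilon}/p\le(n/j)^\alpha\le n^{-\varepsilon}/p$. The last edge of $j$ is a loop with probability $w_j/S_j$. By (2), whp some non-light vertex in this range has a loop. Condition on the first such $j$; this does not affect the edges of later vertices.

By (10), whp $D_j\cap[n]$ contains no seed. Each of its vertices is joined to the complement of $D_j$ by at most $m-1$ edges. So none is ever infected.

Since $\Gamma(j,n)\le n^{-\varepsilon}/(pn^\gamma)\le1$, we have $n\le k_j$. By Lemma 9, whp $w(\mathcal T_j\cap[n/2])\ge cn^{-\gamma-3\varepsilon}/p$. Given this set, the number of $v\in(n/2,n]$ whose first edge enters it is a sum of independent indicators with mean at least $cn^{-3\varepsilon}/p\to\infty$. All these vertices lie in $D_j$. ∎

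## 6. Proofs of Theorems 1 and 2

Consider a sequence of finite models with $pn^\gamma\to\lambda$, or of limit models with parameters $\lambda_n\to\lambda$. Write $\mathbb P_n$ for their laws and $\mathbb P_\lambda$ for the limit model at $\lambda$.

**Lower bound on the outbreak probability.** For each $L$,
$$\lim_{K\to\infty}\liminf_n\mathbb P_n([L]\text{ is infected within }K\text{ rounds})\ge\varphi(\lambda).\tag{11}$$
For $\lambda<\infty$, this follows from Lemma 5(a) and $J_K\uparrow I$, because $J_K$ is infected within $K$ rounds. For $\lambda=\infty$, comparison with large finite parameters shows that $[L]$ is whp infected after one round. With Proposition 8, (11) gives
$$\liminf_n\mathbb P_n(\text{outbreak})\ge\varphi(\lambda).\tag{12}$$
For $\lambda=0$ this is trivial, since $\varphi(0)=0$.

**Upper bound, non-explosive case.** Let $\lambda<\infty$. When $[K]$ has no seed, $M_{t_K}$ is the same function, in every model, of $G_K$ and the initial hits on $[K]$. Lemma 5(a) and Proposition 7(a) therefore give
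$$\liminf_n\mathbb P_n(\text{regular},\ M_\infty\le H+1)\ge\mathbb P_\lambda(M_\infty\le H).$$
The vertices explored before $v$ lie in $I^v$, so $\mu_v\le\mu_v^*$. By Proposition 6, the limit of the right side as $H\to\infty$ is at least $1-\varphi(\lambda)$. This also holds at $\lambda=0$, where $M_\infty=0$.

In limit models, finite mass excludes an outbreak because $\beta+s<1$. Together with (12), this shows that $\varphi$ is continuous on $[0,\infty]$.

In finite models, take $\eta<\varepsilon/r$. Proposition 7(b) gives
$$\liminf_n\mathbb P_n\big(N_n\le n^{(1-r\theta)_++\varepsilon}\big)\ge1-\varphi(\lambda).\tag{13}$$

We also have $\varphi(\lambda)<1$. Indeed, with positive probability $[K]$ has no marks. Conditionally on this we have a model of intensity $\lambda$ with $M_{t_K}=0$, and Proposition 7(a) applies for large $K$.

**Upper bound, explosive case.** Let $\lambda<\infty$ and fix distinct vertices $a,u$. A later vertex $v$ sends its first $r$ edges to $a$ and its last edge to $u$ with probability at least $cv^{-(r+1)\beta}\ge c/v$. By Borel–Cantelli, infinitely many do so. Hence in the limit model one infected vertex infects everything, and
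$$1-\varphi(\lambda)=\prod_v\mathbb P(\mathrm{Poisson}(\lambda w_v)<r).$$
Since $\sum_v w_v^r<\infty$, this product is positive and continuous, and it tends to 0 as $\lambda\to\infty$. Lemma 5 gives $\mathbb P_n(N_n=0)\to1-\varphi(\lambda)$. This proves Theorem 1(d), and (13) in this case.

**Conclusion.** For $\lambda<\infty$ we have $|A|=o(n)$ whp, so the events in (12) and (13) are asymptotically disjoint. Both bounds are therefore limits. For $\lambda=\infty$, (12) suffices. As $\varepsilon$ is arbitrary, this proves (b) and the first statement of (c).

For the second statement of (c), let first $\lambda>0$. If $\gamma<\gamma_r$, use $(1-r\theta)_+<\beta$ and $np\asymp n^\beta$. Otherwise $r<m$ and (d) applies. For $\lambda=0$, use Proposition 7(c) if $\gamma\le1/2$, and Lemma 5(b) with $K=0$ if $\gamma>1/2$.

For (a), only strict monotonicity remains. Let $0<\lambda<\lambda'<\infty$. Since $\varphi(\lambda)<1$, we have $\mathbb P_\lambda(\{I\ne\mathbb N\}\cap\mathcal O_L)>0$ for large $L$. Add independent marks with means $(\lambda'-\lambda)w_v$. With positive probability they infect all of $[L]$. So $\varphi(\lambda')>\varphi(\lambda)$.

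Theorem 2 follows from (12), Lemma 10, and $\mathbb P_n(|I_n|\ge n/2)\to\varphi(\lambda)>0$. ∎

## 7. Proof of Theorem 3

Let $r<m$, and let $I(t)$ be the infected set after $t$ rounds. When $\gamma>\gamma_r$, put $\rho=r\beta/\gamma\in(0,1)$.

### Lower bound

Let $\nu(B)=\sum_{a\in B}\chi_aa^{-\beta}$ and $\nu_t=\nu(I(t))$. Fix a real $N\in[2,n]$, and let $\tau$ be the first $t$ with $\nu_t>N^\gamma$.

If $\nu(B)\le N^\gamma$ and $v\ge N$, then splitting $B$ at $N$ gives
$$\frac{w(B\cap[v-1])}{S_{v-1}}\le Cv^{-\beta}\Big(N^\beta+N^\gamma\max(N^{\beta-\gamma},v^{\beta-\gamma})\Big)\le C(N/v)^\theta.\tag{14}$$
Also $\sum_{a\in B,\,a>v}w_v/S_{a-1}\le C\chi_v(N/v)^\gamma$.

Reveal the edges incident with $I(0),I(1),\dots,I(\tau-1)$, one vertex at a time. By (14), for edges sent by vertices above $C_2N$, the conditioning at most doubles each probability, if $C_2$ is large. So the hits on an unexplored vertex $v\geq C_2N$ are the successes in a sequence of trials whose conditional probabilities sum to at most $q=C\chi_v(N/v)^\theta$. Conditioning on each success in turn shows that $r$ successes have probability at most $q^r$. Applying (1) on dyadic blocks,
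$$\mathbb E[\nu_\tau;\,0<\tau<\infty]\le N^\gamma+C\sum_{v\le n}\chi_v^{r+1}v^{-\beta}\min\{1,(N/v)^{r\theta}\}\le CN^\gamma\sum_{0\le i\le\log_2(n/N)}2^{i(\gamma-r\theta)}.$$

Put $\omega_t=\log(n^\gamma/\nu_t)$ and $Y=\lfloor(c_0/2)\log n\rfloor$. Since $\mathbb E\nu_0\le Cpn^\gamma$, whp $\omega_0\ge Y$. Complete infection forces $\omega_{T_n}\le0$. We work on these two events.

For an integer $y\in[1,Y]$, let $\tau_y$ be the first time that $\omega_t<y$, and let $O_y=y-\omega_{\tau_y}$ be the overshoot. Taking $N=ne^{-y/\gamma}$ above gives
$$\mathbb E[e^{O_y};\,0<\tau_y<\infty]\le\begin{cases}C,&\gamma<\gamma_r,\\ Cy,&\gamma=\gamma_r,\\ Ce^{(1-\rho)y},&\gamma>\gamma_r.\end{cases}$$

If at least half the levels have $O_y\le z$, then $T_n\ge Y/(2z+2)$, because one round accounts for at most $z+1$ such levels. By Markov's inequality, this condition fails with probability at most $Ce^{-z}$ in the first case and $CYe^{-z}$ in the second. Take $z$ to be a large constant, respectively $z=2\log\log n$.

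In the third case, a union bound shows that whp $\omega_{\tau_y}\ge\rho y/2$ for all $y\in[\log\log n,Y]$. For these levels, $\omega_t\ge y$ implies $\omega_{t+1}\ge\rho y/2$. Hence $T_n\ge c\log\log n$.

### Upper bound

By (3), (11) and Theorem 1(b), we may assume that $[L]$ is infected within $K$ rounds and that no vertex above $L$ has two loops. For large constants $L$ and $K$, this discards an arbitrarily small part of the event $\{I_n=[n]\}$.

For a deterministic set $U\subseteq(L,n]$, put $\Lambda(U)=\sum_{u\in U}w_u/S_u$. A given vertex sends an edge to an older vertex $u$ with probability at most $mw_u/S_u$. So the expected number of directed paths $v_0>\dots>v_k$ in $U$ is at most
$$n\,(m\Lambda(U))^k/k!.\tag{15}$$
Once $[n]\setminus U$ is infected, any vertex still uninfected $k$ rounds later starts such a path. Taking $U=(L,n]$ and using (2) gives $T_n=O(\log n)$ whp. This settles the case $\gamma<\gamma_r$.

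Now let $\gamma\ge\gamma_r$. Put $\Delta=e^{\sqrt{\log n}}$ if $\gamma=\gamma_r$, and $\Delta=\log n$ otherwise. Let $N_0=\lceil\log\log n\rceil$ and $N_*=\lfloor n/\Delta\rfloor$. All of $[N_0]$ is infected by round $K+N_0$.

**Step 1: growing a core.** Starting from $N_0$, iterate the following map until it reaches $N_*$:
$$N'=\begin{cases}\min\{N_*,\lfloor N\sqrt{\log n}\rfloor\},&\gamma=\gamma_r,\\ \min\{N_*,\lfloor n(N/n)^{(1+\rho)/2}\rfloor\},&\gamma>\gamma_r.\end{cases}$$
This takes $O(a_n)$ iterations.

Fix $B\subseteq[N]$ and $B'\subseteq[N']$ with $w(B)\ge S_N/2$ and $w(B')\ge S_{N'}/2$. A *connector* is a vertex of $(N',n/2]$ whose first $r$ edges go to $B$ and whose last edge goes to $B'$. The expected number of connectors is at least
$$cN^{r\beta}N'^{\beta}\sum_{N'<v\le n/2}v^{-(r+1)\beta}\ \ge\ cN'\times\begin{cases}(N/N')^\gamma\log(n/N'),&\gamma=\gamma_r,\\ (N/n)^{r\beta}(n/N')^\gamma,&\gamma>\gamma_r.\end{cases}$$
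In both cases the last factor is at least $(\log n)^c$. By Chernoff's bound there are fewer than $rN'$ connectors with probability at most $e^{-3N'}$. There are at most $4^{N'}$ pairs $(B,B')$. So whp every pair, at every iteration, has at least $rN'$ connectors.

On this event, if half the weight of $[N]$ is infected, then two rounds later half the weight of $[N']$ is infected. Otherwise, take $B'$ to be the uninfected part of $[N']$; some vertex of $B'$ would have $r$ infected connectors as neighbours.

Thus whp the process on $G_{\lfloor n/2\rfloor}$ started from $[N_0]$ infects, in $O(a_n)$ rounds, a set $B_*\subseteq[N_*]$ of weight at least $S_{N_*}/2$.

**Step 2: all heavy vertices.** The edges sent by $(n/2,n]$ are independent of $B_*$. Let $u\le n/2$ satisfy $w_u\ge n^{-\gamma}\Delta^3$. The expected number of vertices of $(n/2,n]$ that send their first $r$ edges to $B_*$ and their last to $u$ is at least $cn^\gamma w_u\Delta^{-r\beta}\ge c\Delta^2$. So whp all such $u$ are infected within two more rounds.

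The uninfected vertices now lie in the deterministic set
$$U=\{u\in(N_0,n]:\ u>n/2\ \text{ or }\ w_u<n^{-\gamma}\Delta^3\}.$$
Splitting the sum at $n\Delta^{-3/\gamma}$ and using (2) gives $\Lambda:=\Lambda(U)=O(\log\Delta)$.

If $\gamma=\gamma_r$, then (15) tends to zero for $k=\lceil3\log n/\log\log n\rceil$, which finishes this case.

**Step 3: the last vertices when $\gamma>\gamma_r$.** Here $\Lambda=O(\log\log n)$. For $v\in U$, let $R(v)$ be the set of vertices reachable from $v$ by directed paths in $U$, including $v$.

Reveal the edges with head $u$, for $u=v-1,v-2,\dots$. If $X$ vertices of $R(v)$ have been found so far, then $u\in U$ joins them with conditional probability at most $mXw_u/S_u$. Increasing $X$ by one multiplies $X(X+1)\cdots(X+k-1)$ by $1+k/X$. Hence
$$\mathbb E|R(v)|^k\le k!\,e^{km\Lambda}.$$
Taking $k=\lceil\log n\rceil$ shows that whp $|R(v)|\le Q:=\lceil(\log n)^C\rceil$ for every $v\in U$.

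Next search $R(v)$ breadth first. Call an edge a *collision* if its head has already been discovered; loops are collisions. All weights in $U$ are at most $n^{-\gamma/2}$. So the probability of at least $b$ collisions among the first $mQ$ edges is at most $(CQ^2n^{-\gamma/2})^b$. This is $o(1/n)$ for a fixed integer $b>2/\gamma$. Thus whp, for every $v$, all but at most $b$ edges inside $R(v)$ have distinct heads.

Suppose $v$ is uninfected $k\geq b$ rounds after Step 2. Let $V_i$ be the set of vertices of $R(v)$ that are uninfected $k-i$ rounds after Step 2. Then $v\in V_0\subseteq V_1\subseteq\dots\subseteq V_k$.

Since $r<m$, each vertex of $V_i$ with $i<k$ has at least two out-edges with heads in $V_{i+1}$. Therefore $|V_{i+1}|\ge2|V_i|-b$. Also $|V_{i+1}|>|V_i|$, because the smallest vertex of $V_i$ has at most one loop. So $|V_b|\ge b+1$, and from then on $|V_i|-b$ at least doubles at each step. Hence $2^{k-b}\le Q$, and $k=O(\log\log n)$. ∎
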